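\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
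\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Betti numbers of profinitely isomorphic lattices]
{Arthur's multiplicity formula and Betti numbers of profinitely isomorphic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the profinite completion of a lattice in a fixed simple Lie group of higher rank does not determine its Betti numbers.
In orthogonal groups we find torsion-free examples, among them projective varieties with the same universal cover and the same \'etale fundamental group but different Picard numbers.
In quaternionic unitary groups we show that even the vanishing of a Betti number is not determined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
The finite quotients of a finitely generated group $\Gamma$ are encoded in its profinite completion $\widehat\Gamma$.
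A basic problem is to decide which invariants of $\Gamma$ can be read off from $\widehat\Gamma$.
We study this problem for the Betti numbers $b_k(\Gamma)=\dim H^k(\Gamma,\Q)$ of lattices in Lie groups.
\vskip 10pt

Let us recall what is known.
The number $b_1(\Gamma)$ is always determined by $\widehat\Gamma$.
If the ambient Lie group is allowed to change, the higher Betti numbers are not.
Indeed, Kammeyer--Kionke--Raimbault--Sauer \cite{KKRS} found profinitely isomorphic lattices in $\Spin(8,2)$ and $\Spin(4,6)$ with different Euler characteristics.
Lattices in different Lie groups also show that property (T) \cite{Ak} and the K\"ahler property \cite{DHZ} are not profinite.
\par

Inside one Lie group of higher rank the picture has been quite different.
There are many non-isomorphic lattices with isomorphic completions; see Kammeyer--Kionke \cite{KK} and Milne--Suh \cite{MS}.
The examples of \cite{MS}, like those of Stover \cite{St} in rank one, come from Galois conjugate varieties, and so have equal Betti numbers.
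Kammeyer--Kionke--K\"ohl \cite{KKK} proved that profinitely isomorphic lattices in the same group have equal covolume, under a form of the congruence subgroup property which holds for all the groups considered below.
Such lattices therefore have the same Euler characteristic and the same $\ell^2$-Betti numbers.
Kammeyer \cite{Ka} showed that in most cases cocompactness is determined as well.
These results leave the following question, which to our knowledge has not been answered.
\vskip 5pt

\noindent{\bf Question.}
Let $\Gamma$ and $\Lambda$ be lattices in the same simple Lie group of real rank at least two, and suppose that $\widehat\Gamma\cong\widehat\Lambda$.
Is $b_k(\Gamma)=b_k(\Lambda)$ for all $k$?
\vskip 5pt

The answer is negative, and the discrepancy can be arbitrarily large.

\begin{thm}\label{thmO}
Let $p>q\geq 2$ be even integers with $p\geq 6$ and $pq\equiv 0 \bmod 8$.
For every $c>0$, there are commensurable torsion-free cocompact lattices $\Gamma,\Lambda\subset \SO^0(p,q)$ such that
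\[
\widehat\Gamma\cong\widehat\Lambda,\qquad b_q(\Gamma)-b_q(\Lambda)>c.
\]
\end{thm}

The case $q=2$ concerns the lowest degree in which a counterexample could exist.
It has the following geometric form.

\begin{cor}\label{corP}
Let $p\geq 8$ be divisible by $4$, and let $c>0$.
There are two smooth complex projective varieties of dimension $p$, uniformized by the same bounded symmetric domain, which have isomorphic \'etale fundamental groups and the same Chern numbers, but whose Picard numbers differ by more than $c$.
\end{cor}

Our second theorem shows that $\widehat\Gamma$ does not even decide whether a Betti number is zero.

\begin{thm}\label{thmS}
Let $p>q\geq 2$ be integers with $p+q\equiv 2,3$ or $4 \bmod 6$.
There are commensurable cocompact lattices $\Gamma,\Lambda\subset\Sp(p,q)$ such that
\[
\widehat\Gamma\cong\widehat\Lambda,\qquad b_{2q}(\Gamma)=b_{2q}(\Lambda)+1.
\]
If $q$ is odd, then $b_{2q}(\Lambda)=0$ and $b_{2q}(\Gamma)=1$.
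\end{thm}

\begin{rem}
\begin{enumerate}
\item
The smallest groups covered are $\SO^0(8,2)$ and $\SO^0(6,4)$ in Theorem \ref{thmO}, and $\Sp(5,3)$ in Theorem \ref{thmS}.
We do not determine all Lie groups for which the question has a negative answer.
\item
The lattices in Theorem \ref{thmS} have level one, and they contain torsion.
\item
The two varieties in Corollary \ref{corP} are not conjugate under $\mathrm{Aut}(\C)$, since conjugate varieties have the same Picard number.
\item
The mechanism goes back to $\SL_2$.
There, dihedral forms are distributed unequally among locally conjugate groups.
This is visible in the work of Hammond--Hirzebruch \cite{HH} on Hilbert modular surfaces, and it was explained by Labesse--Langlands \cite{LL}.
Bartel--Page \cite{BP} used forms with self-twists to compare the locally conjugate orbifolds of Vign\'eras.
The use of $A$-parameters to describe the low degree cohomology of orthogonal groups is due to Bergeron--Millson--M{\oe}glin \cite{BMM}.
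\item
We use Arthur's classification \cite{Ar}, as extended to inner forms by Ta\"ibi \cite{T2}.
Our results have the same status as that classification.
By \cite{AGIKMS}, the only input of \cite{Ar} not supplied there or elsewhere in the literature is the twisted weighted fundamental lemma.
\end{enumerate}
\end{rem}
\vskip 10pt

Both theorems are proved in the same way.
Put $k=q$ in the orthogonal case and $k=2q$ in the quaternionic case.
\begin{description}
\item[Step 1]
We take a group $G$ over $F=\Q(\sqrt3)$, and conjugate a level subgroup by an adelic similitude $g$.
By the congruence subgroup property, this does not change the profinite completion of the lattice.
\item[Step 2]
We list the $A$-parameters which contribute to $H^k$ (Lemma \ref{low}).
Those with a nontrivial component group modulo the center contain a representation induced from a CM extension $K'/F$.
\item[Step 3]
Conjugation by $g$ changes the sign in the multiplicity formula by the value of the quadratic character of $K'/F$ at the multiplier of $g$.
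This gives a Fourier expansion of $b_k$ as a function of $g$ (Proposition \ref{formula}).
\item[Step 4]
We show that the term of $K=\Q(\zeta_{12})$ is not constant.
In the orthogonal case, all parameters induced from $K$ carry the same sign.
In the quaternionic case, exactly one parameter occurs.
\end{description}
\vskip 10pt

In \S\ref{known} we define the groups and collect the results on $A$-packets and congruence kernels that we need.
In \S\ref{coh} we compute the variation of $b_k$.
Theorem \ref{thmO} and Corollary \ref{corP} are proved in \S\ref{pfO}, and Theorem \ref{thmS} in \S\ref{pfS}.
Appendix \ref{app} contains a computation with transfer factors.

\section{The multiplicity formula and related results}\label{known}

\subsection{The groups}\label{groups}
Let $F=\Q(\sqrt3)$, with ring of integers $\oo$, real places $v_0,v_1$, adeles $\A$ and finite adeles $\A_f$.
Its class number is one, and its fundamental unit $2+\sqrt3$ is totally positive.
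Its narrow Hilbert class field is the CM field
\[
K=F(\sqrt{-1})=\Q(\zeta_{12}),
\]
which also has class number one.
For a quadratic \'etale $F$-algebra $K'$, we write $\omega_{K'}$ for the associated character of $\A^\times/F^\times$.
We treat two cases in parallel.
\vskip 5pt

\noindent{\bf Case (O).}
Let $p,q$ be as in Theorem \ref{thmO}, and write $p+q=2m$.
Put $E=F\times F$ if $m$ is even, and $E=F(\sqrt{-7})$ if $m$ is odd.
Let $V^*$ be the orthogonal sum of $m-1$ hyperbolic planes and $(E,\Nm_{E/F})$.
We choose a quadratic space $V$ over $F$ such that
\begin{itemize}
\item $V_v\cong V^*_v$ for all finite $v$;
\item $V_{v_0}$ has signature $(p,q)$;
\item $V_{v_1}$ is positive definite if $4\mid q$, and negative definite otherwise.
\end{itemize}
Let us check that $V$ exists.
All the real spaces involved have positive determinant.
The space $V^*$ has the same signature at $v_0$ and $v_1$, so its finite Hasse invariants have product $1$.
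A real form with $2j$ negative squares has Hasse invariant $(-1)^j$.
Since $4\mid q$ or $4\mid p$, the two prescribed real invariants also have product $1$, as required.

We set
\[
G=\SO(V),\qquad w=m-1,\qquad k=q.
\]
For finite $v$, let $\widetilde G(F_v)=\mathrm{GSO}(V_v)$.
\vskip 5pt

\noindent{\bf Case (S).}
Let $p,q$ be as in Theorem \ref{thmS}, and put $n=p+q$.
The quaternion algebra $(-1,-1)_F$ is ramified exactly at $v_0$ and $v_1$.
Let $G$ be the unitary group of a hermitian form of rank $n$ over this algebra, which has signature $(p,q)$ at $v_0$ and is definite at $v_1$.
Then $G(F_{v_0})=\Sp(p,q)$, and $G(F_v)\cong\Sp_{2n}(F_v)$ for all finite $v$.
We set
\[
w=n,\qquad k=2q,
\]
and $\widetilde G(F_v)=\mathrm{GSp}_{2n}(F_v)$ for finite $v$.
\vskip 5pt

In both cases $G$ is anisotropic over $F$, quasi-split at all finite places, and has discrete series at both real places.
The group $\widetilde G(\A_f)$ acts on $G(\A_f)$ by conjugation.
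Let $\lambda\colon\widetilde G(\A_f)\to\A_f^\times$ be the multiplier.

In case (O), representations of $G(F_v)$ are considered up to conjugation by $\OO(V_v)$.
We call a compact open subgroup $U_v\subset G(F_v)$ {\it symmetric} if it is normalized by an element of $\OO(V_v)$ of determinant $-1$.
The dimension of the $U_v$-invariants is then well defined on these classes of representations.
Hyperspecial subgroups are symmetric, and so are the $\widetilde G(F_v)$-conjugates of a symmetric subgroup.
In case (S), every compact open subgroup is called symmetric.

\subsection{Global parameters}
A discrete $A$-parameter for $G$ is a formal sum
\[
\psi=\sigma_1[d_1]\boxplus\dots\boxplus\sigma_r[d_r]
\]
of distinct terms.
Here $\sigma_i$ is a self-dual cuspidal representation of $\GL_{m_i}(\A)$, orthogonal if $d_i$ is odd and symplectic if $d_i$ is even.
The total degree $\sum m_id_i$ is $2m$ in case (O) and $2n+1$ in case (S).
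The product $\prod\omega_{\sigma_i}^{d_i}$ of central characters is $\omega_E$ in case (O) and $1$ in case (S).
We omit $[1]$ from the notation.

The centralizer of $\psi$ in the dual group is
\[
S_\psi=\Bigl\{(a_i)\in\{\pm1\}^r \Bigm| \prod_i a_i^{m_id_i}=1\Bigr\}.
\]
For $s=(a_i)\in S_\psi$, we put $\eta_s=\prod_{a_i=-1}\omega_{\sigma_i}^{d_i}$.

Fix a global Whittaker datum for the quasi-split form of $G$.
The packets are normalized by realizing $G$ as a rigid inner twist which is trivial at all finite places \cite[\S3.1]{T2}.
In case (O) we use the pure inner twist defined by $V$.
Each localization $\psi_v$ then has a packet $\Pi_{\psi_v}$, and $\Pi_\psi$ denotes the restricted product of these.
Every $\pi\in\Pi_\psi$ defines a character
\[
\pair{\cdot,\pi}=\pair{\cdot,\pi_\infty}\prod_{v<\infty}\pair{\cdot,\pi_v}
\]
of $S_\psi$, which is trivial on the center of the dual group.

\begin{thm}[{\cite[Theorem 1.5.2]{Ar}, \cite[Theorem 4.0.1]{T2}}]\label{AMF}
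The part of $L^2(G(F)\bs G(\A))$ having the infinitesimal character of the trivial representation is
\[
\bigoplus_\psi\ \bigoplus_{\substack{\pi\in\Pi_\psi\\ \pair{\cdot,\pi}=\varepsilon_\psi}} m_\psi\,\pi,
\]
where $\psi$ runs over the discrete parameters with this infinitesimal character.
If all $d_i$ are odd, the character $\varepsilon_\psi$ is trivial.
If some $m_id_i$ is odd, then $m_\psi=1$.
\end{thm}

\subsection{Packets at finite places}
Let $v$ be finite.
When $G$ is unramified at $v$, let $U_v^0$ be a hyperspecial subgroup compatible with the Whittaker datum.
We choose these so that, for almost all $v$, they come from one integral model of $G$.

\begin{prop}\label{finite}
\begin{enumerate}
\item
The packet $\Pi_{\psi_v}$ has a member with a nonzero $U_v^0$-fixed vector if and only if $\psi_v$ is unramified.
This member is unique, it occurs once, and its character $\pair{\cdot,\pi_v}$ is trivial.
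\item
Suppose that $\psi_v=\chi\oplus\psi_0\oplus\chi^{-1}$ with $\chi$ a unitary character of $F_v^\times$.
Then $\Pi_{\psi_v}$ consists of the constituents of the representations $\Ind_P^G(\chi\otimes\pi_0)$ with $\pi_0\in\Pi_{\psi_0}$, where $P$ is the stabilizer of an isotropic line.
The element acting by $-1$ on $\chi\oplus\chi^{-1}$ and by $1$ on $\psi_0$ pairs trivially with all members.
\end{enumerate}
\end{prop}

For (1), see \cite[Theorem 1.5.1]{Ar} and \cite[Lemma 4.1.1]{T1}.
For the first part of (2), see \cite[\S2.4]{Ar}.
The last assertion holds because the element lies in a torus centralizing $\psi_v$, and so is trivial in the component group.

For $s\in S_\psi$ and a symmetric subgroup $U_v$, we define
\[
t_v(\psi,s,U_v)=\sum_{\pi_v\in\Pi_{\psi_v}}\pair{s,\pi_v}\dim\pi_v^{U_v}.
\]

\begin{prop}\label{twist}
Suppose that all $d_i$ are odd. For $g\in\widetilde G(F_v)$, we have
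\[
t_v(\psi,s,gU_vg^{-1})=\eta_{s,v}(\lambda(g))\,t_v(\psi,s,U_v).
\]
In particular, $t_v(\psi,1,U_v)$ is unchanged by conjugation by $g$.
\end{prop}

This is a form of the known action of similitudes on packets (compare \cite{X}).
A proof is given in Appendix \ref{app}.

\subsection{Packets at real places}\label{real}
Let $v$ be real, and suppose that $\psi_v$ has the infinitesimal character of the trivial representation.
Then $\Pi_{\psi_v}$ is the packet of Adams and Johnson; see \cite{AJ}, \cite{AMR} and \cite[\S3.2]{T2}.
We use the following description.

The parameter determines a complex Levi subgroup, in whose dual group the $\SL_2$ of $\psi_v$ is principal.
The members of the packet are indexed by the $G(F_v)$-classes of $\theta$-stable parabolic subalgebras $\mathfrak q$ of this type, and they are the corresponding modules $A_{\mathfrak q}$.
At $v_1$ the packet consists of the trivial representation.
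In case (O), $\pair{s,A_{\mathfrak q}}$ is the Tate--Nakayama pairing of $s$ with the cohomology class indexing $\mathfrak q$.
It does not depend on the character of the Levi subgroup which is induced.

Let $L$ be the real Levi subgroup of $\mathfrak q$ at $v_0$.
Let $X$ and $X_L$ be the symmetric spaces of $G(F_{v_0})$ and $L$, and put
\[
R(L)=\tfrac12(\dim X-\dim X_L).
\]
By Vogan--Zuckerman \cite{VZ}, the relative Lie algebra cohomology of $A_{\mathfrak q}$ vanishes below degree $R(L)$.
It is one-dimensional in degree $R(L)$ if $L$ meets every component of $G(F_{v_0})$.

\subsection{Congruence kernels}
Let $G'=\Spin(V)$ in case (O), and $G'=G$ in case (S).
This group is simply connected, of type $D_m$ with $m\geq5$ or of type $C_n$ with $n\geq 5$, and has real rank $q\geq2$.
Let $\widehat{G'}$ be the completion of $G'(F)$ in the arithmetic topology.
By strong approximation there is an exact sequence
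\[
1\to \mathcal C\to\widehat{G'}\to G'(\A_f)\to1.
\]
For a compact open subgroup $U'\subset G'(\A_f)$, the profinite completion of $G'(F)\cap U'$ is the preimage of $U'$ in $\widehat{G'}$.

\begin{thm}\label{CSP}
The kernel $\mathcal C$ is central, of order at most $2$. In case (O) it is trivial.
\end{thm}

Centrality is due to Kneser \cite{Kn} in case (O) and to Rapinchuk and Tomanov in case (S); see \cite[\S5]{PR2}.
The order is computed by Prasad--Rapinchuk \cite{PR1}.
In case (O) it is $1$ because the real group $\Spin(p,q)$ is not topologically simply connected.
A convenient summary is \cite[\S2]{KKK}.

\section{Cohomology in low degree}\label{coh}

\subsection{Arithmetic quotients}
Let $G_\infty^0$ be the identity component of $G(F\otimes_\Q\R)$.
Let $\g$ be its complexified Lie algebra, and $C$ a maximal compact subgroup.
For a compact open subgroup $U\subset G(\A_f)$, we put
\[
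Y(U)=G(F)\bs G(\A)/UC.
\]
This is a finite union of compact orbifolds $\Gamma\bs X$, and $b_j(\Gamma\bs X)=b_j(\Gamma)$.
Matsushima's formula \cite{BW} reads
\begin{equation}\label{mats}
b_j(Y(U))=\sum_\pi m(\pi)\dim H^j(\g,C;\pi_\infty)\dim\pi_f^U.
\end{equation}
Only representations with the infinitesimal character of the trivial representation contribute, so Theorem \ref{AMF} applies.

\subsection{The contributing real parameters}
Let $\rho_w$ be the representation of $W_\R$ induced from the character $(z/\bar z)^w$ of $\C^\times$.
Let $S_d$ be the irreducible representation of $\SL_2(\C)$ of dimension $d$.
Below, $\eta$ and $\eta_1$ are characters of order at most two, and {\it the summand $\eta_1$ is to be omitted in case (S)}.

\begin{lem}\label{low}
Suppose that a member of $\Pi_{\psi_{v_0}}$ has nonzero cohomology in some degree $j\leq k$.
Then one of the following holds.
\begin{enumerate}
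\item
$\psi_{v_0}=(\eta\boxtimes S_{2w+1})\oplus\eta_1$, and the packet consists of one character.
\item
$\psi_{v_0}=\rho_w\oplus(\eta\boxtimes S_{2w-1})\oplus\eta_1$.
\end{enumerate}
In (2), exactly one member $\pi^\natural$ of the packet has cohomology in degrees $\leq k$.
Its cohomology vanishes below degree $k$ and is one-dimensional in degree $k$.
\end{lem}

\begin{proof}
In case (O), the Levi subgroup of a member has the form
\[
L=\prod_i\U(a_i,b_i)\times\SO(p-2a,q-2b),\qquad a=\sum_i a_i,\quad b=\sum_i b_i.
\]
Since $\sum a_ib_i\leq ab$, we have $R(L)\geq aq+bp-3ab$, with equality if $b=0$.
The right side is affine in $a$ and in $b$.
On the rectangle $0\leq a\leq p/2$, $1\leq b\leq q/2$, its minimum is therefore attained at a corner.
The values at the corners are
\[
p,\qquad pq/2,\qquad p(q-1)/2,\qquad pq/4.
\]
All four exceed $q$, because $p>q\geq2$ and $p\geq6$.

In case (S), we have $L=\prod_i\U(a_i,b_i)\times\Sp(p-a,q-b)$.
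Now $R(L)\geq2aq+2bp-3ab$, again with equality if $b=0$.
At the corners of the rectangle $0\leq a\leq p$, $1\leq b\leq q$, the values are
\[
2p,\qquad 2pq,\qquad p(2q-1),\qquad pq.
\]
All four exceed $2q$.

Thus in both cases $R(L)\leq k$ forces $b=0$, and then $R(L)=ak$.
If $a=0$, then $L=G(F_{v_0})$, which gives (1).
If $a=1$, then $L$ is $\U(1)\times\SO(p-2,q)$ or $\U(1)\times\Sp(p-1,q)$, which gives (2).
The packet in (2) has two members, with $(a,b)=(1,0)$ and $(a,b)=(0,1)$.
The first is $\pi^\natural$, and its Levi subgroup meets every component of $G(F_{v_0})$.
The second has $R(L)>k$.
\end{proof}

\subsection{Variation of the Betti number}
For a CM extension $K'/F$, let $\Psi(K')$ be the set of discrete parameters
\begin{equation}\label{dihedral}
\psi=\AI_{K'}(\chi)\boxplus\eta[2w-1]\boxplus\eta_1
\end{equation}
of the following kind.
The symbol $\AI_{K'}$ denotes automorphic induction.
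The character $\chi$ of $\A_{K'}^\times/K'^\times\A^\times$ is equal to $(z/\bar z)^{\pm w}$ at each of the two complex places.
The quadratic characters $\eta$ and $\eta_1$ are subject only to the condition on central characters.

The representation $\AI_{K'}(\chi)$ is cuspidal and orthogonal, with central character $\omega_{K'}$.
It determines $\chi$ up to inversion.

Let $s\in S_\psi$ act by $-1$ on the first summand of \eqref{dihedral} and by $1$ on the others.
Then $S_\psi$ modulo the center has order two and is generated by $s$, and $\eta_s=\omega_{K'}$.
We put
\[
e(\psi)=\pair{s,\pi^\natural\otimes\mathbf 1}\in\{\pm1\},
\]
where $\mathbf 1$ is the trivial representation of $G(F_{v_1})$.

\begin{lem}\label{sign}
In case (O), the sign $e(\psi)$ does not depend on $\psi\in\Psi(K')$.
\end{lem}

\begin{proof}
Since we use a pure inner twist, $e(\psi)$ is a product of two local signs.
The sign at $v$ depends only on the isomorphism class of the pair $(\psi_v,s)$.
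We have $\psi_v=\rho_w\oplus(\eta_v\boxtimes S_{2w-1})\oplus\eta_{1,v}$, and $\eta_v\eta_{1,v}$ is fixed by the discriminant.
So there are only two classes, and they differ by the twist by $\sgn$.
This twist changes the inducing character of the Levi subgroup, but neither $\mathfrak q$ nor $s$.
By \S\ref{real}, the sign is the same for both.
\end{proof}

Let $\Sigma$ be a finite set of finite places containing those where $G$ is ramified.
Let $U=\prod_vU_v$, with every $U_v$ symmetric and $U_v=U_v^0$ for $v\notin\Sigma$.
For $x\in S_\psi$, we write
\[
t(\psi,x)=\prod_{v<\infty}t_v(\psi,x,U_v).
\]

\begin{prop}\label{formula}
There is an integer $\beta$ such that, for all $g\in\widetilde G(\A_f)$,
\[
b_k(Y(gUg^{-1}))=\beta+\sum_{K'}P_{K'}(g).
\]
Here $K'$ runs over the finitely many CM extensions of $F$ unramified at the finite places outside $\Sigma$, and
\[
P_{K'}(g)=\sum_{\psi\in\Psi(K')}\frac{t(\psi,1)+e(\psi)\,\omega_{K'}(\lambda(g))\,t(\psi,s)}{2}.
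\]
The terms of this sum are non-negative integers, almost all zero.
In case (S), $\beta$ is the $k$-th Betti number of the compact dual of $X$.
\end{prop}

\begin{proof}
Let $\psi$ contribute to \eqref{mats} in degree $k$.
The restriction of $\psi$ to $\SL_2(\C)$ can be read off at $v_0$.
By Lemma \ref{low}, and because $\rho_w$ is irreducible, $\psi$ has one of the forms
\begin{enumerate}
\item[(a)] $\eta[2w+1]\boxplus\eta_1$;
\item[(b)] $\sigma\boxplus\eta[2w-1]$ with $\sigma$ cuspidal on $\GL_3$, in case (O) only;
\item[(c)] $\sigma\boxplus\eta[2w-1]\boxplus\eta_1$ with $\sigma$ cuspidal and orthogonal on $\GL_2$.
\end{enumerate}
For all of them, every $d_i$ is odd, $\varepsilon_\psi$ is trivial and $m_\psi=1$.

For (a) and (b), the group $S_\psi$ is the center of the dual group.
So every member of $\Pi_\psi$ is automorphic.
The contribution of $\psi$ is an archimedean constant times $\prod_vt_v(\psi,1,g_vU_vg_v^{-1})$.
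By Proposition \ref{twist}, it does not depend on $g$.
Let $\beta$ be the sum of these contributions.
In case (S), only $\psi=1[2n+1]$ occurs.
It gives the trivial representation, whose cohomology is that of the compact dual.

For (c), we can write $\sigma=\AI_{K'}(\chi)$, where $\omega_{K'}$ is the central character of $\sigma$ and $\chi$ is trivial on $\A^\times$.
The infinitesimal character forces $\sigma_v$ to have parameter $\rho_w$ at both real places.
Hence $K'$ is a CM field and $\psi\in\Psi(K')$.

Conversely, let $\psi\in\Psi(K')$.
A member $\pi\in\Pi_\psi$ has cohomology in degree $k$ exactly when $\pi_\infty=\pi^\natural\otimes\mathbf1$, and this cohomology is one-dimensional.
By Theorem \ref{AMF}, such a member contributes with multiplicity
\[
\frac12\Bigl(1+e(\psi)\prod_{v<\infty}\pair{s,\pi_v}\Bigr).
\]
Multiply this by $\dim\pi_f^{gUg^{-1}}$, sum over $\pi_f$, and apply Proposition \ref{twist}.
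We obtain the term of $\psi$ in $P_{K'}(g)$.
By Proposition \ref{finite} (1), it vanishes unless $\psi$, and hence $K'$, is unramified outside $\Sigma$.
Almost all terms vanish since the Betti number is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thmO}}\label{pfO}
We are in case (O).
Let $\Sigma$ be the set of places above $7$ and $13$.
These places split in $K$, because their residue fields have $49$ or $13$ elements.
The group $G$ is unramified outside $\Sigma$.

Fix an $\oo$-lattice $\mathcal L\subset V$ and an integer $r\geq1$.
For $v\in\Sigma$, put
\[
U_v=\{x\in G(F_v)\mid (x-1)\mathcal L_v\subset 91^r\mathcal L_v\},
\]
where we choose $\mathcal L_v$ to have an orthogonal basis.
Then $U_v$ is normalized by a reflection, so it is symmetric.
For $v\notin\Sigma$, put $U_v=U_v^0$.

The components of $Y(gUg^{-1})$ are the quotients $\Gamma_{h,g}\bs X$, where $h\in G(\A_f)$ and
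\[
\Gamma_{h,g}=G(F)\cap\bigl(G_\infty^0\times hgUg^{-1}h^{-1}\bigr).
\]
Through $v_0$, these groups are commensurable cocompact lattices in $\SO^0(p,q)$.

\begin{lem}\label{same}
The groups $\Gamma_{h,g}$ are torsion-free.
For fixed $r$, their profinite completions are all isomorphic.
The number $\nu$ of components of $Y(gUg^{-1})$ depends neither on $g$ nor on $r$.
\end{lem}

\begin{proof}
At the place $7\oo$, the group $U_v$ is a principal congruence subgroup for an odd unramified prime.
So it is torsion-free, and hence so is $\Gamma_{h,g}$.

Let $\vartheta$ be the spinor norm.
It is invariant under conjugation by similitudes.
It is trivial on $G_\infty^0$.
It is trivial on $U_v$ for $v\in\Sigma$, since that group is pro-$7$ or pro-$13$.
On $U_v^0$ it takes values of even valuation.

Let $\gamma\in\Gamma_{h,g}$.
Since $F$ has class number one, $\vartheta(\gamma)$ is represented by a totally positive unit which is a square at the places above $13$.
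Modulo squares, the only nontrivial totally positive unit is
\[
2+\sqrt3=(1+\sqrt3)^2/2,
\]
and $2$ is not a square modulo $13$.
Hence $\vartheta(\gamma)=1$.

Let $U'_{h,g}$ be the preimage of $hgUg^{-1}h^{-1}$ in $G'(\A_f)$, where $G'=\Spin(V)$.
We have shown that $\Gamma_{h,g}=(G'(F)\cap U'_{h,g})/\{\pm1\}$.
By Theorem \ref{CSP},
\[
\widehat\Gamma_{h,g}\cong U'_{h,g}/\{\pm1\}.
\]
Conjugation by $hg$ is an automorphism of $G'(\A_f)$ which fixes $-1$ and carries $U'_{1,1}$ to $U'_{h,g}$.
This proves the second assertion.

By strong approximation for $G'$, the set of components is identified with
\[
\vartheta(G(\A))/\vartheta(G(F))\,\vartheta(gUg^{-1}).
\]
The group $\vartheta(gUg^{-1})=\vartheta(U)$ depends neither on $g$ nor on $r$.
\end{proof}

Next we compute the term $P_K$ of Proposition \ref{formula}.
Let $e$ be the common value of $e(\psi)$ on $\Psi(K)$, given by Lemma \ref{sign}.

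\begin{lem}\label{PK}
We have
\[
P_K(g)=\frac{M_r}{2}\bigl(1+e\,\omega_K(\lambda(g))\bigr),
\]
where $M_r$ is an integer with $M_r\geq\#(\oo/91^r\oo)^\times/24$.
\end{lem}

\begin{proof}
Let $\psi\in\Psi(K)$.
We claim that $t_v(\psi,s,U_v)=t_v(\psi,1,U_v)$ for every finite $v$.
For $v\notin\Sigma$, this is Proposition \ref{finite} (1).
For $v\in\Sigma$, the place splits in $K$.
The first summand of $\psi_v$ is then a sum of two mutually inverse characters, and Proposition \ref{finite} (2) applies.
This gives the formula with
\[
M_r=\sum_{\psi\in\Psi(K)}t(\psi,1).
\]
The sum is finite: $\omega_K\circ\lambda$ takes both signs, as we check after this proof, so $M_r$ is a value of $P_K$.

For the lower bound, take $\eta=1$ and $\eta_1=\omega_K\omega_E$ in \eqref{dihedral}.
Suppose that $\chi$ is unramified outside $\Sigma$, and trivial on the units congruent to $1$ modulo $91^r$ at the places above $\Sigma$.
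Then $\psi_v$ is unramified for $v\notin\Sigma$.

Let $v\in\Sigma$, and let $u$ be a place of $K$ above it.
In Proposition \ref{finite} (2), the packet $\Pi_{\psi_0}$ contains the trivial representation.
An element of $P\cap U_v$ acts on the isotropic line by a scalar congruent to $1$ modulo $91^r$.
Hence $\Ind_P^G(\chi_u\otimes\mathbf1)$ contains a nonzero $U_v$-fixed vector supported on $PU_v$.
Therefore $t(\psi,1)\geq1$.

It remains to count such $\chi$.
Let $T$ be the norm one torus of $K/F$.
The map $x\mapsto x/\bar x$ identifies $\A_K^\times/K^\times\A^\times$ with $T(F)\bs T(\A)$.
Let $W\subset T(\A_f)$ be the product of the maximal compact subgroups outside $\Sigma$ and of the groups $1+91^r\oo_v\subset F_v^\times\cong T(F_v)$ for $v\in\Sigma$.

The integral points of $T(F)$ are the twelve roots of unity in $K$.
Only the identity lies in $W$.
Hence any given character of $T(F\otimes_\Q\R)$ extends to $T(F)\bs T(\A)/W$.
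The number of extensions is
\[
\#\bigl(T(F)\bs T(\A_f)/W\bigr)\ \geq\ \#(\oo/91^r\oo)^\times/12.
\]
Each extension of the character with the prescribed infinity type gives a $\chi$ as above.
At most two of them give the same $\psi$.
\end{proof}

Let us check that $\omega_K\circ\lambda$ is nontrivial on $\widetilde G(\A_f)$, and that it differs from $\omega_{K'}\circ\lambda$ for every other CM extension $K'$.
The image of $\lambda$ contains $\Nm_{E/F}(\A_{E,f}^\times)$.
A quadratic Hecke character trivial on this group is $1$ or $\omega_E$.
Now $\omega_K$ is neither of these.
Also $\omega_K\omega_{K'}$ is trivial at the real places, whereas $\omega_E$ is either trivial or nontrivial at both real places.
So $\omega_K\omega_{K'}\in\{1,\omega_E\}$ forces $K'=K$.

\begin{proof}[Proof of Theorem \ref{thmO}]
Put $B(g)=b_q(Y(gUg^{-1}))$.
Each $P_{K'}(g)$ depends on $g$ only through the sign $\omega_{K'}(\lambda(g))$.
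By Proposition \ref{formula}, $B$ is thus a function on a finite elementary abelian $2$-group, of the form
\[
B(g)=c_0+\sum_{K'}c_{K'}\,\omega_{K'}(\lambda(g)).
\]
By Lemma \ref{PK} and the preceding paragraph, its Fourier coefficient at the nontrivial character $\omega_K\circ\lambda$ is $eM_r/2$.
Hence the means of $B$ on the two fibers of this character differ by $M_r$.
In particular, there are $g_1,g_2$ with
\[
B(g_1)-B(g_2)\geq M_r.
\]

Both spaces $Y(g_iUg_i^{-1})$ have $\nu$ components.
Let $\Gamma$ be the fundamental group of a component of the first space with largest $b_q$.
Let $\Lambda$ be that of a component of the second space with smallest $b_q$.
Then
\[
b_q(\Gamma)-b_q(\Lambda)\geq M_r/\nu .
\]
The right side tends to infinity with $r$.
By Lemma \ref{same}, $\Gamma$ and $\Lambda$ are torsion-free and $\widehat\Gamma\cong\widehat\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
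Take $q=2$.
Then $X$ is a bounded symmetric domain of dimension $p$.
The quotients $\Gamma\bs X$ and $\Lambda\bs X$ are smooth projective varieties, with \'etale fundamental groups $\widehat\Gamma\cong\widehat\Lambda$.
They have the same volume by \cite[Theorem 1.2]{KKK}.
So their Chern numbers agree, by Hirzebruch's proportionality principle.

By Lemma \ref{low}, their cohomology in degree $2$ comes from characters and from $\pi^\natural$.
Both contribute only classes of type $(1,1)$ \cite[\S6]{VZ}.
By the Lefschetz theorem on $(1,1)$-classes, the Picard numbers are $b_2(\Gamma)$ and $b_2(\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}\label{pfS}
We are in case (S), so that $w=n$.
Take $\Sigma=\emptyset$ and $U=\prod_vU_v^0$.
The only CM extension occurring in Proposition \ref{formula} is then $K$.

\begin{lem}\label{unique}
If $n\equiv2,3$ or $4\bmod6$, exactly one $\psi\in\Psi(K)$ is unramified at all finite places.
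\end{lem}

\begin{proof}
In \eqref{dihedral} we must have $\eta=\omega_K$, which is unramified.
So we have to count the unramified $\chi$ up to inversion.

Put $\zeta=\zeta_{12}$.
We identify the two complex places of $K$ with the embeddings $\zeta\mapsto e^{\pi i/6}$ and $\zeta\mapsto e^{5\pi i/6}$.
Write
\[
\chi_\infty(z_1,z_2)=(z_1/\bar z_1)^{a_1n}(z_2/\bar z_2)^{a_2n},\qquad a_1,a_2\in\{\pm1\}.
\]
Since $K$ has class number one, an unramified $\chi$ with this infinity type exists if and only if $\chi_\infty$ is trivial on the units of $K$, and it is then unique.
It is trivial on $\A^\times$, because $F$ has class number one and $\chi_\infty$ is trivial on $(F\otimes_\Q\R)^\times$.

For a unit $u$ of $K$, the quotient $u/\bar u$ is a root of unity.
For the unit $u=1-\zeta$ it is $-\zeta$, which generates the roots of unity of $K$.
Thus the condition is
\[
n(a_1+5a_2)\equiv0\bmod12.
\]
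For $a_1=a_2$ this says that $n$ is even.
For $a_1=-a_2$ it says that $3\mid n$.
Under our hypothesis exactly one of these holds.
So there is exactly one pair $\{\chi,\chi^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
The place $\rr=(\sqrt3)$ is inert in $K$.
Choose $g\in\mathrm{GSp}_{2n}(F_\rr)$ with multiplier $\sqrt3$, so that $\omega_K(\lambda(g))=-1$.
Put
\[
\Gamma_1=G(F)\cap U,\qquad\Gamma_2=G(F)\cap gUg^{-1}.
\]
These are commensurable cocompact lattices in $\Sp(p,q)$.
By strong approximation, $Y(U)=\Gamma_1\bs X$ and $Y(gUg^{-1})=\Gamma_2\bs X$.

Let $\psi$ be the parameter of Lemma \ref{unique}.
By Proposition \ref{finite} (1), we have $t(\psi,1)=t(\psi,s)=1$, and no other element of $\Psi(K)$ contributes.
Proposition \ref{formula} gives
\[
b_{2q}(\Gamma_1)=\beta+\frac{1+e(\psi)}2,\qquad
b_{2q}(\Gamma_2)=\beta+\frac{1-e(\psi)}2.
\]
Thus one of these numbers is $\beta+1$ and the other is $\beta$.
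We name the lattices $\Gamma$ and $\Lambda$ accordingly.
The compact dual of $X$ is a quaternionic Grassmannian, whose cohomology lies in degrees divisible by $4$.
Hence $\beta=0$ if $q$ is odd.

It remains to compare the profinite completions.
Let $\widehat G_\rr$ and $\widehat G^\rr$ be the preimages in $\widehat G$ of $G(F_\rr)$ and of the adelic points away from $\rr$.
By Theorem \ref{CSP}, $\widehat G_\rr$ is a central extension of $\Sp_{2n}(F_\rr)$ by a group $\mathcal C$ of order at most two.
Up to isomorphism, $\Sp_{2n}(F_\rr)$ has only one nontrivial topological double cover \cite{Mo}.
So conjugation by $g$ lifts to an automorphism $\alpha$ of $\widehat G_\rr$, necessarily trivial on $\mathcal C$.

Since $\Sp_{2n}(F_\rr)$ is perfect, $\widehat G_\rr$ commutes with $\widehat G^\rr$.
The group $\widehat G$ is therefore the product of these two subgroups, amalgamated along $\mathcal C$.
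Hence $\alpha$ extends to an automorphism of $\widehat G$ which is the identity on $\widehat G^\rr$.
This automorphism carries the preimage of $U$ onto the preimage of $gUg^{-1}$.
These preimages are $\widehat\Gamma_1$ and $\widehat\Gamma_2$.
\end{proof}

\appendix
\section{Transfer factors and similitudes}\label{app}
We prove Proposition \ref{twist}.
Throughout, $v$ is a finite place, $g\in\widetilde G(F_v)$, and $\lambda=\lambda(g)$.

\subsection{The transfer factor}
The element $s\in S_\psi$ determines an endoscopic group $H=H^+\times H^-$.
The factor $H^-$ corresponds to the $(-1)$-eigenspace of $s$.
It is an even special orthogonal group, and its discriminant character is $\eta_{s,v}$.
Let $\Delta$ be the transfer factor of Langlands--Shelstad \cite{LS}.

\begin{lem}\label{delta}
For strongly regular $\gamma\in H(F_v)$ and $\delta\in G(F_v)$, we have
\[
\Delta(\gamma,g\delta g^{-1})=\eta_{s,v}(\lambda)\,\Delta(\gamma,\delta).
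\]
\end{lem}

\begin{proof}
The elements $\delta$ and $g\delta g^{-1}$ are stably conjugate, so we may assume that $\gamma$ matches them.
By local constancy, we may also assume that $\delta$ has no eigenvalue $\pm1$.

We use the parametrization of conjugacy classes in \cite[\S1]{W}.
The standard representation of $G$ decomposes as $\bigoplus_{i\in I}F_i$.
Here $F_i=F_{\pm i}[\sqrt{u_i}]$ is a quadratic \'etale algebra over a finite extension $F_{\pm i}$ of $F_v$, and $\delta$ acts on $F_i$ by an element of norm one.
The invariant form on $F_i$ is $\tr_{F_i/F_v}(c_ix\bar y)$.
Within a stable class, the conjugacy class is determined by the $c_i$ modulo norms from $F_i$ to $F_{\pm i}$.

Let $I^-\subset I$ index the eigenvalues coming from $H^-$.
If $(c_i)$ is replaced by $(c_i')$, the transfer factor is multiplied by
\[
\prod_{i\in I^-}(c_i'/c_i,\,u_i)_{F_{\pm i}},
\]
where $(\ ,\ )$ is the Hilbert symbol; see \cite[\S1.10]{W}.

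Conjugation by $g$ multiplies every $c_i$ by $\lambda$, up to squares.
So the factor is
\[
\prod_{i\in I^-}(\lambda,u_i)_{F_{\pm i}}
=\Bigl(\lambda,\ \prod_{i\in I^-}\Nm_{F_{\pm i}/F_v}(u_i)\Bigr)_{F_v}.
\]
The second argument is the discriminant of $H^-$.
Hence the factor is $\eta_{s,v}(\lambda)$.
\end{proof}

\subsection{The character identity}
\begin{proof}[Proof of Proposition \ref{twist}]
Let $f$ be the characteristic function of $U_v$ divided by its volume.
Put $f^g(x)=f(g^{-1}xg)$.
Since $U_v$ and $gU_vg^{-1}$ are symmetric, in case (O) both functions have orbital integrals invariant under $\OO(V_v)$.
So the endoscopic character identity applies to them; see \cite[Theorem 2.2.1]{Ar} and \cite[\S2]{T2}.

As all $d_i$ are odd, the image of $-1\in\SL_2(\C)$ under $\psi$ is trivial.
The identity therefore reads
\[
t_v(\psi,s,U_v)=\sum_{\pi_v\in\Pi_{\psi_v}}\pair{s,\pi_v}\,\tr\,\pi_v(f)=\Theta(f^H).
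\]
Here $f^H$ is a transfer of $f$, and $\Theta$ is a stable distribution on $H(F_v)$ depending only on $\psi_v$ and $s$.
For unbounded $\psi_v$, the same identity follows from the bounded case by parabolic induction.

The orbital integral of $f^g$ at $g\delta g^{-1}$ equals that of $f$ at $\delta$.
By Lemma \ref{delta}, $\eta_{s,v}(\lambda)f^H$ is a transfer of $f^g$.
Applying the identity to $f^g$ gives
\[
t_v(\psi,s,gU_vg^{-1})=\eta_{s,v}(\lambda)\,\Theta(f^H)=\eta_{s,v}(\lambda)\,t_v(\psi,s,U_v).\qedhere
\]
\end{proof}

\begin{thebibliography}{AGIKMS}

\bibitem[AJ]{AJ}
J. Adams and J. F. Johnson,
{\em Endoscopic groups and packets of nontempered representations},
Compositio Math. {\bf 64} (1987), 271--309.

\bibitem[Ak]{Ak}
M. Aka,
{\em Profinite completions and Kazhdan's property (T)},
Groups Geom. Dyn. {\bf 6} (2012), 221--229.

\bibitem[AMR]{AMR}
N. Arancibia, C. M{\oe}glin and D. Renard,
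{\em Paquets d'Arthur des groupes classiques et unitaires},
Ann. Fac. Sci. Toulouse Math. {\bf 27} (2018), 1023--1105.

\bibitem[Ar]{Ar}
J. Arthur,
{\em The endoscopic classification of representations: orthogonal and symplectic groups},
Amer. Math. Soc. Colloq. Publ. {\bf 61}, 2013.

\bibitem[AGIKMS]{AGIKMS}
H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin,
{\em Local intertwining relations and co-tempered $A$-packets of classical groups},
arXiv:2410.13504.

\bibitem[BP]{BP}
A. Bartel and A. Page,
{\em Vign\'eras orbifolds: isospectrality, regulators, and torsion homology},
preprint, 2024.

\bibitem[BMM]{BMM}
N. Bergeron, J. Millson and C. M{\oe}glin,
{\em Hodge type theorems for arithmetic manifolds associated to orthogonal groups},
Int. Math. Res. Not. (2017), no.~15, 4495--4624.

\bibitem[BW]{BW}
A. Borel and N. Wallach,
{\em Continuous cohomology, discrete subgroups, and representations of reductive groups},
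2nd ed., Math. Surveys Monogr. {\bf 67}, Amer. Math. Soc., 2000.

\bibitem[DHZ]{DHZ}
Y. Du, F. Hao and K. Zhu,
{\em Profinite non-rigidity of arithmetic lattices and the K\"ahler property},
arXiv:2609.31523.

\bibitem[HH]{HH}
W. F. Hammond and F. Hirzebruch,
{\em $L$-series, modular imbeddings, and signatures},
Math. Ann. {\bf 204} (1973), 263--270.

\bibitem[Ka]{Ka}
H. Kammeyer,
{\em Profinite recognition of uniformity},
arXiv:2610.17041.

\bibitem[KK]{KK}
H. Kammeyer and S. Kionke,
{\em On the profinite rigidity of lattices in higher rank Lie groups},
arXiv:2009.13442.

\bibitem[KKK]{KKK}
H. Kammeyer, S. Kionke and R. K\"ohl,
{\em Profiniteness of higher rank volume},
arXiv:2412.13056.

\bibitem[KKRS]{KKRS}
H. Kammeyer, S. Kionke, J. Raimbault and R. Sauer,
{\em Profinite invariants of arithmetic groups},
Forum Math. Sigma {\bf 8} (2020), e54.

\bibitem[Kn]{Kn}
M. Kneser,
{\em Normalteiler ganzzahliger Spingruppen},
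J. Reine Angew. Math. {\bf 311/312} (1979), 191--214.

\bibitem[LL]{LL}
J.-P. Labesse and R. P. Langlands,
{\em $L$-indistinguishability for $\SL(2)$},
Canad. J. Math. {\bf 31} (1979), 726--785.

\bibitem[LS]{LS}
R. P. Langlands and D. Shelstad,
{\em On the definition of transfer factors},
Math. Ann. {\bf 278} (1987), 219--271.

\bibitem[MS]{MS}
J. S. Milne and J. Suh,
{\em Nonhomeomorphic conjugates of connected Shimura varieties},
Amer. J. Math. {\bf 132} (2010), 731--750.

\bibitem[Mo]{Mo}
C. C. Moore,
{\em Group extensions of $p$-adic and adelic linear groups},
Publ. Math. IH\'ES {\bf 35} (1968), 5--70.

\bibitem[PR1]{PR1}
G. Prasad and A. S. Rapinchuk,
{\em Computation of the metaplectic kernel},
Publ. Math. IH\'ES {\bf 84} (1996), 91--187.

\bibitem[PR2]{PR2}
G. Prasad and A. S. Rapinchuk,
{\em Developments on the congruence subgroup problem after the work of Milnor, Bass and Serre},
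in: Collected papers of John Milnor, Vol.~V, Amer. Math. Soc., 2010.

\bibitem[St]{St}
M. Stover,
{\em Lattices in $\mathrm{PU}(n,1)$ that are not profinitely rigid},
Proc. Amer. Math. Soc. {\bf 147} (2019), 5055--5062.

\bibitem[T1]{T1}
O. Ta\"ibi,
{\em Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 50} (2017), 269--344.

\bibitem[T2]{T2}
O. Ta\"ibi,
{\em Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups},
J. Eur. Math. Soc. {\bf 21} (2019), 839--871.

\bibitem[VZ]{VZ}
D. A. Vogan and G. J. Zuckerman,
{\em Unitary representations with nonzero cohomology},
Compositio Math. {\bf 53} (1984), 51--90.

\bibitem[W]{W}
J.-L. Waldspurger,
{\em Les facteurs de transfert pour les groupes classiques: un formulaire},
Manuscripta Math. {\bf 133} (2010), 41--82.

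\bibitem[X]{X}
B. Xu,
{\em On a lifting problem of $L$-packets},
Compos. Math. {\bf 152} (2016), 1800--1850.

\end{thebibliography}
\end{document}
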